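\documentclass[12pt, leqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}
\title[Generalized Hermite-Laguerre polynomials]{An elementary proof of an
irreducibility theorem for generalized Hermite-Laguerre polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $n$ be a positive integer and $\al\in\{1,2\}$. We write
\begin{align*}
\Delta(m,k)=m(m+3)\cdots(m+3(k-1)),\qquad c_j=\Delta(\al,j),\qquad c_0=1.
\end{align*}
The generalized Hermite-Laguerre polynomial with parameter $\frac{\al}{3}$
attached to integers $a_0,\ldots,a_n$ is
\begin{align*}
G(x)=G_{\frac{\al}{3}}(x)=\sum_{j=0}^n a_jx^j\prod_{i=j}^{n-1}(\al+3i)
=c_n\sum_{j=0}^n a_j\frac{x^j}{c_j}.
\end{align*}
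We give a short proof of the main theorem of Laishram and Shorey
\cite[Theorem 1]{LS1}.

\begin{theorem}\label{main}
Suppose that no prime greater than $3$ divides $a_0a_n$, and that $a_0a_n$ is
odd if $(\al,n)=(2,43)$. Then $G$ is irreducible over $\Q$ unless $\al+3(n-1)$
is a power of $2$. In that case, any nontrivial factor of $G$ has degree $1$
or $n-1$.
\end{theorem}

Results of this kind begin with Schur \cite{Sch}, who treated the progression
of odd numbers. The proof in \cite{LS1} rests on showing that $\Delta(m,k)$
has a prime factor greater than $3k$ whenever $k\ge2$, $m>3k$, $3\nmid m$ and
$(m,k)\ne(125,2)$. This takes the estimates of Ramar\'e and Rumely \cite{RR}
for primes in progressions, Dusart's bound for $\pi(x)$, a theorem of Nagell
\cite{Nag}, the machine solution of eight families of Thue equations, and
further computations for $k<180$ and $m\le 8000$. The later paper \cite{LS3}
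extends Theorem \ref{main} and relies on the same result. We need only the
following weaker statement, which we prove directly.

\begin{theorem}\label{new}
Let $k\ge2$, $m>3k$, $m\equiv\al\pmod 3$ and $(m,k)\neq(125,2)$. Then some
prime $p\ge7$ divides $\Delta(m,k)$ but not $c_k$.
\end{theorem}

There are two reasons why this is easier. First, $c_k$ has fewer than $k$
distinct prime factors when $k\ge4$, and so no Thue equations arise. Second,
if the assertion fails, then a prime $p>k$ can occur in the numerator of the
reduced fraction $\Delta(m,k)/c_k$ only if $p^2$ divides a term of
$\Delta(m,k)$. This fraction can therefore be estimated like a binomial
coefficient, with no knowledge of primes in progressions. Apart from textbook
facts, the only result we quote is Hanson's elementary bound
$\operatorname{lcm}(1,\ldots,r)<3^r$. All the numerical work is displayed and
can be checked by hand.

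The idea of using primes that do not divide $c_k$ is due to Laishram and
Shorey \cite[Lemma 1]{LS2}. They applied it in \cite{LS2,LS3}, still together
with \cite{RR} and machine computation. The deletion argument of Lemma
\ref{delete} is that of Sylvester and Erd\H{o}s, and it is also used in
\cite{LS1}. Lemma \ref{quot}, which replaces \cite{RR}, is modelled on the
proofs of Sylvester's theorem by Erd\H{o}s \cite{Er1} and Hanson \cite{Ha2};
analogues of binomial coefficients for progressions already occur in
\cite{Er2}. The passage from primes to factors is Schur's argument, often
phrased in terms of Newton polygons \cite{Fil,ST}.

Section 2 contains four lemmas, Section 3 proves Theorem \ref{new}, and
Section 4 deduces Theorem \ref{main}. We do not reprove the bound for the
greatest prime factor in \cite[Theorem 3]{LS1}, which is no longer needed, or
the separate result \cite[Theorem 2]{LS1} on half-integer parameters, on which
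we comment at the end.

\section{Preliminaries for Theorem \ref{new}}

Let $\nu_p$ denote the $p$-adic valuation and $\om(r)$ the number of distinct
primes dividing $r$. For real $x\ge1$, let $L(x)$ be the least common multiple
of the positive integers not exceeding $x$. Let $F_k$ be the largest divisor
of $(k-1)!$ that is prime to $3$. If $3\nmid q$, then the multiples of $q$ in
a progression of difference $3$ occur at every $q$th place. Hence $k$
consecutive terms contain $\lfloor k/q\rfloor$ or $\lceil k/q\rceil$ of them.

Our one quoted result is \cite[Theorem 1]{Ha1}.

\begin{lemma}\label{hanson}
For $x\ge1$ we have $L(x)<3^x$.
\end{lemma}

\begin{lemma}\label{delete}
Let $m,k\ge1$ and $3\nmid m$. If $p\ne3$ is prime and a term with largest
$\nu_p$ is deleted from $\Delta(m,k)$, then the product of the other terms has
valuation at most $\nu_p((k-1)!)$. Consequently
\begin{align*}
m^{k-\om(\Delta(m,k))}\le F_k.
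\end{align*}
\end{lemma}

\begin{proof}
If $m+3h$ is the deleted term, then $\nu_p(m+3i)\le\nu_p(i-h)$ for $i\ne h$.
The product of the numbers $|i-h|$ is $h!\,(k-1-h)!$, which divides $(k-1)!$.
This gives the first assertion. Now delete one such term for each prime
dividing $\Delta(m,k)$. At least $k-\om(\Delta(m,k))$ terms remain, and their
product divides $F_k$.
\end{proof}

Next we count the primes dividing $c_k$.

\begin{lemma}\label{count}
Let $k\ge4$ and $t=k-\om(c_k)$. Then $t\ge\max(1,\frac{2k}{5}-2)$. If $k>600$,
then $t\ge\frac k2$.
\end{lemma}

\begin{proof}
The first multiple of a prime $p\ne3$ in the progression $\al,\al+3,\ldots$ is
$p$ or $2p$. For $p\ge7$ this term determines $p$, differs from $\al$, and is
divisible by neither $4$ nor $5$. So if $s$ of the first $k$ terms are
divisible by $4$ or $5$, then $\om(c_k)\le2+(k-s-1)$, that is, $t\ge s-1$. The
terms divisible by $4$ or $5$ occupy the places
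\begin{align*}
2,4,6,9,10,14,18,19\quad(\al=1),\qquad 2,3,7,11,12,15,17,19\quad(\al=2),
\end{align*}
repeated with period $20$. Thus $s\ge2$. Moreover the $i$th of these places is
at most $\frac{5i}{2}+1$. Taking $i=s+1$ gives $k\le\frac52(s+1)$, and the
first assertion follows.

Likewise, for $p\ge13$ the term $p$ or $2p$ is divisible by none of
$4,5,7,11$. Inclusion and exclusion, with $15$ errors each less than $1$,
gives
\begin{align*}
\om(c_k)\le4+\frac34\cdot\frac45\cdot\frac67\cdot\frac{10}{11}\,k+15
=\frac{36k}{77}+19,
\end{align*}
which is less than $\frac k2$ for $k>600$.
\end{proof}

The last lemma is the main step.

\begin{lemma}\label{quot}
Let $k\ge3$, $n\ge2k$, $m=\al+3(n-k)$ and $N=3n$. If every prime factor of
$\Delta(m,k)$ divides $c_k$, then
\begin{align}\label{key}
k\log_3\frac{2n}{3k}<N^{1/2}+N^{1/3}+N^{1/5}.
\end{align}
\end{lemma}

\begin{proof}
Put $R=\Delta(m,k)/c_k$. Since $\binom{2k}{k}\ge4^k/(2k)\ge4^k/n$, we have
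\begin{align*}
R=\prod_{i=0}^{k-1}\left(1+\frac{3(n-k)}{\al+3i}\right)\ge\binom nk
\ge\left(\frac{n}{2k}\right)^k\binom{2k}{k}
\ge\frac1n\left(\frac{2n}{k}\right)^k.
\end{align*}
We compare $R$ with $\Lambda=L(k)L(N^{1/2})L(N^{1/3})L(N^{1/5})$, one prime at
a time. Given $p$, define $e$ by $p^e\le N<p^{e+1}$. The last three factors of
$\Lambda$ together have valuation
\begin{align*}
\left\lfloor\frac e2\right\rfloor+\left\lfloor\frac e3\right\rfloor
+\left\lfloor\frac e5\right\rfloor\ge\frac{31e-59}{30}>e-2.
\end{align*}
So $\nu_p(\Lambda)\ge\max(e-1,0)$ always, and $\nu_p(\Lambda)\ge e$ if
$p\le k$.

Let $p\ne3$. Then $\nu_p(R)=\sum_{i\ge1}d_i$, where $d_i$ is the number of
terms of $\Delta(m,k)$ divisible by $p^i$ minus the corresponding number for
$c_k$. We have $d_i\le1$, and $d_i=0$ for $i>e$ because all terms are less
than $N$. If $p>k$, then $p$ divides at most one term of $\Delta(m,k)$, and
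the hypothesis gives $d_1\le0$. Hence $\nu_p(R)\le\nu_p(\Lambda)$ for every
$p\ne3$.

For $p=3$ we have $\nu_3(R)=0$, whereas $3^e\mid\Lambda$ and $3^e>n$. Thus
$(2n/k)^k\le nR<\Lambda$, and Lemma \ref{hanson} gives \eqref{key}.
\end{proof}

\section{Proof of Theorem \ref{new}}

Let $k\ge2$, $m>3k$ and $m\equiv\al\pmod3$. Assume that every prime $p\ge7$
dividing $\Delta(m,k)$ divides $c_k$. We must show that $(m,k)=(125,2)$.

\section*{3(a). The cases $k=2$ and $k=3$}

Let $k=2$, so that $c_k\in\{4,10\}$. The coprime numbers $m$ and $m+3$ are
then $2^a$ and $5^b$ in some order, with $a\ge3$ and $b\ge2$. Reduction modulo
$4$ shows that $m=5^b$ and $2^a=5^b+3$. If $a\le7$, this forces $m=125$.
Suppose that $a\ge8$. Modulo $256$, the order of $5$ is $64$ and
$5^{35}\equiv-3$, so $b\equiv35\pmod{64}$. Modulo $257$ we have
$5^{32}\equiv-4$, whence $5^{35}\equiv14$, $5^{64}\equiv16$ and
\begin{align*}
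5^b+3\equiv17,\ -30,\ -11\ \text{ or }\ 36\pmod{257}.
\end{align*}
But the powers of $2$ modulo $257$ are $\pm1,\pm2,\pm4,\ldots,\pm128$, a
contradiction.

Let $k=3$, so that $c_k\in\{28,80\}$ and only the primes $2,5,7$ can divide
$\Delta(m,3)$. Each of $5$ and $7$ divides at most one term. So some term
equals $2^a$, and $a\ge4$ since $m>9$. The other two terms have odd parts of
the form $2^a\pm3$ or $2^{a-1}\pm3$. These are $\pm3$ modulo $8$, while powers
of $7$ are $\pm1$ modulo $8$. Hence both terms are divisible by $5$, which is
impossible.

\section*{3(b). The case $k\ge4$}

Now $10\mid c_k$, so every prime factor of $\Delta(m,k)$ divides $c_k$. By
Lemma \ref{delete},
\begin{align}\label{mt}
m^t\le F_k,\qquad\text{where } t=k-\om(c_k).
\end{align}
For $k\le5$, this and Lemma \ref{count} give $m\le F_5=8$, contrary to $m>3k$.
So $k\ge6$. We claim that
\begin{align}\label{small}
m<163\ \text{ if }\ 6\le k\le20,\qquad m<600\ \text{ if }\ k\ge21.
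\end{align}

For $6\le k\le20$, Lemma \ref{count} gives the second row of the following
table. The third row is the value of $F_k$ at the largest $k$ of the column.
\begin{center}
\small
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$k$ & 6--7 & 8--10 & 11--12 & 13--15 & 16--17 & 18--20\\ \hline
$t\ge$ & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
$F_k\le$ & 80 & 4480 & 492800 & 358758400 & 28700672000 & 18540634112000\\
\hline
\end{tabular}
\end{center}
In each column $F_k<163^t$, so $m<163$ by \eqref{mt}.

Let $k\ge21$. We first show that $m<k^2$. For $k>600$ this follows from
\eqref{mt}, since $t\ge\frac k2$ and $F_k<k^k$. For $k\le600$ we use
$\log(k-1)!\le\int_1^k\log x\,dx$, $\nu_3((k-1)!)\ge\frac k3-1$ and $\log3>1$
to get $\log F_k<k\log k-\frac{4k}{3}+2$. If $m\ge k^2$, then \eqref{mt} and
$t\ge\frac{2k}{5}-2$ give
\begin{align*}
f(k):=\left(\frac k5+4\right)\log k-\frac{4k}{3}+2>0.
\end{align*}
But $f$ is convex for $k\ge20$, and $f(21)$ and $f(600)$ are negative because
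$\log21<3.05$ and $\log600<6.4$. Hence $m<k^2$.

Suppose now that $m\ge600$. Write $m=\al+3(n-k)$, $N=3n$ and $\lambda=n/k$.
Then $\lambda\ge2$ and $600<N<k^2+3k\le\frac87k^2$. Since
$600^{-1/6}+600^{-3/10}<\frac12$, Lemma \ref{quot} yields
\begin{align}\label{lam}
k\log_3\frac{2\lambda}{3}<\frac32\sqrt N<1.61k.
\end{align}
We have $\log_3\frac43>0.26$ and $\log_36>1.625$. The second of these and
\eqref{lam} give $\lambda<9$. The two together show that
\begin{align*}
\log_3\frac{2\lambda}{3}\ge0.065(3\lambda-2)
\end{align*}
holds at $\lambda=2$ and $\lambda=9$, and hence on $[2,9]$ by concavity. So
\eqref{lam} implies $0.065(3n-2k)<\frac32\sqrt{3n}$, and therefore
\begin{align*}
8n(n-k)=(3n-2k)^2-(n-2k)^2<\frac{27n}{(0.13)^2}<1600n.
\end{align*}
Thus $n-k\le199$ and $m\le599$, a contradiction. This proves \eqref{small}.

It remains to exhibit a prime among the terms of $\Delta(m,k)$. The following
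numbers are primes congruent to $\al$ modulo $3$:
\begin{align*}
\al=1:\quad&13,31,43,61,79,97,109,127,139,157,163;\\
&223,283,337,397,457,499,547,607.\\
\al=2:\quad&17,23,41,59,71,89,107,113,131,149,167;\\
&227,281,317,359,419,479,521,569,599.
\end{align*}
In each list, consecutive entries differ by at most $18$ up to the semicolon
and by at most $60$ throughout. By $m>18$ and \eqref{small}, there are
consecutive entries $p'<m\le p$ with $p-p'\le3k$. Then $p$ is a term of
$\Delta(m,k)$, and $p\nmid c_k$ because $p>3k$. This contradicts our
assumption.
\qed

\section{Proof of Theorem \ref{main}}

We extend $\nu_p$ to a splitting field of $G$, keeping $\nu_p(p)=1$. Every
root $\theta$ of $G$ satisfies
\begin{align}\label{root}
a_0=-\sum_{j=1}^na_j\frac{\theta^j}{c_j}.
\end{align}
The following criterion is essentially the case $d=3$ of \cite[Lemma 1]{LS2}.
We include a short proof.

\begin{lemma}\label{crit}
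Let $1\le k\le\frac n2$. Let $p$ be a prime, with $p\ge5$ if $k=1$ and $p\ge7$
if $k\ge2$. If $p\mid\Delta(\al+3(n-k),k)$ and $p\nmid a_0a_nc_k$, then $G$
has no factor of degree $k$.
\end{lemma}

\begin{proof}
We first show that
\begin{align}\label{slope}
\nu_p(c_j)<\frac jk\qquad\text{for all } j\ge1.
\end{align}
For $\beta\in\{1,2\}$ the product $\Delta(\beta,j)$ divides $(3j)!$, so
\begin{align}\label{crude}
\nu_p(\Delta(\beta,j))<\frac{3j}{p-1}.
\end{align}
This settles $k=1$. Let $k\ge2$, and let $\beta p$, with $\beta\in\{1,2\}$, be
the first multiple of $p$ in $\al,\al+3,\ldots$. It comes after the $k$th
place, so $p>\frac{3k}{2}$. If exactly $s+1\ge1$ terms of $c_j$ are divisible
by $p$, then $j>k+sp\ge k(1+\frac{3s}{2})$. The product of these terms is
$p^{s+1}\Delta(\beta,s+1)$. By \eqref{crude}, the integer
$\nu_p(\Delta(\beta,s+1))$ is less than $\frac{s+1}{2}$, and hence at most
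$\frac s2$. Thus $\nu_p(c_j)\le1+\frac{3s}{2}<\frac jk$, which proves
\eqref{slope}.

Suppose that $G$ has a factor of degree $k$. By Gauss's lemma, $G=gh$ with
$g,h\in\Z[x]$ and $\deg g=k$. The leading coefficients of $g$ and $h$ are
prime to $p$. Modulo $p$, the polynomial $G$ is divisible by $x^{n-k+1}$ while
$h$ has degree $n-k$. Hence $p\mid g(0)$, and one of the $k$ roots $\theta$ of
$g$ has $\nu_p(\theta)\ge\frac1k$. By \eqref{slope}, every term on the right
of \eqref{root} then has positive valuation. This contradicts $p\nmid a_0$.
\end{proof}

Assume the hypotheses of Theorem \ref{main}, and let $G$ have a factor of
degree $k$ with $1\le k\le\frac n2$. Put $m=\al+3(n-k)$, so that $m>3k$. If
$k=1$, then Lemma \ref{crit} shows that no prime $p\ge5$ divides $m$. Thus
$m=\al+3(n-1)$ is a power of $2$. If $k\ge2$, then Lemma \ref{crit} and
Theorem \ref{new} give $(m,k)=(125,2)$, so $(\al,n)=(2,43)$.

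We exclude this last case with the prime $2$, as in \cite{LS1,LS3}. Here
$a_0a_n$ is odd, so the product of the roots of a quadratic factor is a
nonzero rational number and has integral valuation. It therefore suffices to
show that every root $\theta$ of $G$ satisfies
\begin{align*}
1<\nu_2(\theta)<\tfrac32.
\end{align*}
We have $\nu_2(c_1)=1$. For $j\ge2$, Lemma \ref{delete} and $3j-1<2^{2+j/2}$
give
\begin{align*}
\nu_2(c_j)\le\nu_2((j-1)!)+\log_2(3j-1)<(j-2)+2+\frac j2=\frac{3j}{2}.
\end{align*}
Since $a_0$ is odd, \eqref{root} shows that $\nu_2(\theta)<\frac32$. Next,
$\nu_2(128-3i)=\nu_2(i)$ for $1\le i\le42$. For $1\le l\le43$ the number $l-1$
has at most five nonzero binary digits, so Legendre's formula gives
\begin{align*}
\nu_2(c_{43}/c_{43-l})=7+\nu_2((l-1)!)\ge7+(l-1)-5>l.
\end{align*}
If $\nu_2(\theta)\le1$, then every term on the right of
\begin{align*}
a_{43}=-\sum_{l=1}^{43}a_{43-l}\,\frac{c_{43}}{c_{43-l}}\,\theta^{-l}
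\end{align*}
has positive valuation, although $a_{43}$ is odd. Hence $\nu_2(\theta)>1$, and
the proof is complete.
\qed

\medskip
\noindent{\bf Remark.} The half-integer result \cite[Theorem 2]{LS1}, as
stated in the arXiv version, needs an exception at $(u,n,k)=(2,121,2)$. This
case appears as an exception, with $u$ shifted by one, in later work of
Laishram, Nair and Shorey \cite{LNS}; see \cite[Lemma 2.9]{DN}. To see that it
is necessary, write $G_{5/2}(x)=\sum_{j=0}^{121}a_jb_jx^j$ with
$b_j=\prod_{i=j}^{120}(2i+5)$, and put $B_j=105^{\lfloor j/2\rfloor}b_j$. Then
$B_0-12B_2+11B_4=0$. Also $B_{119}$ has no prime factors other than $3,5,7$,
and $\nu_3(B_{39})=\nu_5(B_{119})=60$, $\nu_7(B_1)=21$. So $B_{121}=105^{60}$
is an integer combination of $B_1,B_{39},B_{119}$. These two relations give
integers $a_j$ with $a_0=a_{121}=1$ for which $x^2-105$ divides $G_{5/2}(x)$.

\end{document}
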